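\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\W}{\mathbf{W}^{1,1}}
\newcommand{\Lone}{\mathbf{L}^{1}}
\newcommand{\SC}{\mathcal{SC}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A short proof of the entropy estimates\\ for Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ancona, Cannarsa and Nguyen proved that the solutions at time $T>0$ of
$$
u_t+H(\nabla_{\!x}u)=0,\qquad x\in\R^N,
$$
with $H$ uniformly convex and with initial data of given support and Lipschitz bound, form a set whose Kolmogorov $\varepsilon$-entropy in $\W$ is of order $1/\varepsilon^N$. We give a short elementary proof of their theorem, with better constants. For the upper bound we round the values of a solution on a lattice and count second differences. For the lower bound we only use the finite speed of propagation. No BV theory, Poincar\'e inequality, controllability result or concentration inequality is needed.
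\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{HJ}
u_t+H(\nabla_{\!x}u)=0,\qquad u(0,\cdot)=u_0,\qquad\quad t\geq0,\quad x\in\R^N,
\end{equation}
under the following \textbf{Standing Assumptions}:
\begin{itemize}
\item[\bf (H1)] $H\in C^2(\R^N)$, and there is $\alpha>0$ such that $D^2H(p)\geq\alpha\,\mathbb{I}_N$ for all $p\in\R^N$;
\item[\bf (H2)] $\nabla H(0)=0$.
\end{itemize}
A Lipschitz datum $u_0$ determines a unique Lipschitz viscosity solution in the sense of~\cite{CL}, whose value at time $t$ we call $S_tu_0$. For $T>0$ the function $S_Tu_0$ is semiconcave. As a result, the image under $S_T$ of
$$
\mathcal C_{[L,M]}:=\big\{u_0\in\Lip(\R^N)\ \big|\ \mathrm{supp}(u_0)\subset[-L,L]^N,\ \Lip[u_0]\leq M\big\}
$$
becomes totally bounded in $\W(\R^N)$ once the constant $T\cdot H(0)$ is added. Lax~\cite{Lax} proposed to measure the size of such sets of solutions, and with it the resolution required of a numerical method, by the following quantity from~\cite{KT}.

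\begin{definition}
Let $E$ be a totally bounded subset of a metric space $X$. An \emph{$\varepsilon$-cover} of $E$ is a family of sets of diameter at most $2\varepsilon$ whose union contains $E$. The \emph{$\varepsilon$-entropy} $\mathcal H_\varepsilon(E\,|\,X)$ is the base $2$ logarithm of the least cardinality of an $\varepsilon$-cover.
\end{definition}

The purpose of this note is to give a simple proof of the main result of~\cite{ACN}.

\begin{theorem}[Ancona, Cannarsa, Nguyen]\label{main}
Assume {\bf (H1)-(H2)} and let $L,M,T>0$. Write $\omega_N$ for the volume of the unit ball of $\R^N$, and set
\begin{equation}\label{l-def}
l:=L+T\sup_{|p|\leq M}|\nabla H(p)|,\qquad\quad \lambda:=\|D^2H(0)\|.
\end{equation}
For all sufficiently small $\varepsilon>0$ one has
\begin{itemize}
\item[(i)] $\mathcal H_\varepsilon\big(S_T(\mathcal C_{[L,M]})+T\cdot H(0)\ \big|\ \W(\R^N)\big)\leq\Gamma^+/\varepsilon^N$, where
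$$
\Gamma^+:=\omega_N^N\bigg(4N\Big(1+M+\Big(\frac1{\alpha T}+1\Big)\,l\Big)\bigg)^{\!4N^2};
$$
\item[(ii)] $\mathcal H_\varepsilon\big(S_T(\mathcal C_{[L,M]})+T\cdot H(0)\ \big|\ \W(\R^N)\big)\geq\Gamma^-/\varepsilon^N$, where
$$
\Gamma^-:=\frac1{8\ln2}\bigg(\frac{\omega_N}{192\,(N+1)\,\lambda T}\bigg)^{\!N}\Big(\frac L4\Big)^{\!N(N+1)}.
$$
\end{itemize}
\end{theorem}

We shall in fact obtain (i) and (ii) with the constants
\begin{equation}\label{gammas}
\gamma^+:=3\bigg(\frac{2(N+1)^2\,(4l)^{N+1}}{\alpha T}\bigg)^{\!N}\leq\Gamma^+,
\qquad\quad
\gamma^-:=\bigg(\frac{(L/2)^{N+1}}{96\,\lambda T}\bigg)^{\!N}\geq\Gamma^-.
\end{equation}

For $N=1$, estimates of this order follow from the work of De~Lellis and Golse~\cite{DLG} and of Ancona, Glass and Nguyen~\cite{AGN} on scalar conservation laws. In higher dimension, the proof of (i) in~\cite{ACN} discretizes the gradient of a solution. It requires a bound on the total variation of monotone multifunctions and two Poincar\'e inequalities. The proof of (ii) there shows that semiconcave profiles with small constants are attained at time $T$, by constructing classical solutions backward in time. It then separates superpositions of $C^{1,1}$ bumps by Hoeffding's inequality. Later papers treat Hamiltonians that depend on $x$~\cite{ACN2} or are only directionally convex~\cite{BDN}, the latter by means of the entropy bound for BV functions of Dutta and Nguyen~\cite{DN}. In both, the upper bound still rests on a BV estimate and the lower bound on controllability. Controllability also underlies the recent lower bound for numerical schemes in~\cite{ABC}.

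Our argument uses two standard properties of $S_T$, semiconcavity and finite speed of propagation, and runs as follows.
\begin{itemize}
\item[1.] For (i), we round the \emph{values} of a solution on the lattice $h\Z^N$ to multiples of $h^2/(\alpha T)$. The second differences of the resulting integers are at most $2$ and add up to zero, so only $2^{O(h^{-N})}$ outcomes are possible. Two solutions $u,v$ with the same outcome are $O(h^2)$ apart in $\Lone$, hence $O(h)$ apart in $\W$. The reason is that $\min\{u,v\}$ is again semiconcave, which reduces the $\Lone$ estimate to the error of a Riemann sum.
\item[2.] For (ii), we do not prescribe the final profile. We take initial data made of $n^N$ plateaus of adjustable heights, with slopes so small that the middle of each plateau is unchanged at time $T$. The heights can then be read off the solution, and a comparison of volumes concludes the proof.
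\end{itemize}

Several of these devices are classical. Coding by differences of rounded lattice values, disjoint bumps and volume comparison go back to Kolmogorov and Tikhomirov~\cite{KT}. Counting integer sequences under a one-sided constraint is the idea of~\cite{DLG}, and it is also used in~\cite{ACN}. Plateaus of height $0$ or $h$ give the lower bound for BV functions in~\cite{DN}. The periodization in Lemma~\ref{quad} is the one behind Poisson's summation formula, and Step~2 of Lemma~\ref{stab} is an inequality of Landau--Kolmogorov type. The corresponding orders for convex functions in Lebesgue norms are known: see~\cite{Br,GS} for their entropy and~\cite{BCDDPS} for their recovery from values on a grid. What we contribute is the way these devices are combined, in particular the use of $\min\{u,v\}$ and the removal of controllability. None of the results just quoted enters the proof.

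Section~\ref{sec:prelim} fixes the notation and recalls the textbook facts that we need. Parts (i) and (ii) of Theorem~\ref{main} are proved in Sections~\ref{sec:up} and~\ref{sec:low}.

\section{Notation and preliminaries}\label{sec:prelim}

We write:
\begin{itemize}
\item $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ for the Euclidean, $\ell^1$ and $\ell^\infty$ norms of a vector, and $\|\cdot\|$ for the operator norm of a matrix;
\item $e_1,\dots,e_N$ for the canonical basis of $\R^N$, and $\partial_i$ for the derivative along $e_i$;
\item $\Lip[u]$ for the Lipschitz constant of $u$ with respect to $|\cdot|$;
\item $\|\cdot\|_{\Lone}$, $\|\cdot\|_{\W}$ for the norms of $\Lone(\R^N)$, $\W(\R^N)$. Of the latter we only use that
$$
\|\partial_1u\|_{\Lone}\leq\|u\|_{\W}\leq\|u\|_{\Lone}+\textstyle\sum_{i=1}^N\|\partial_iu\|_{\Lone}.
$$
\end{itemize}

\subsection{Semiconcave functions}

A function $u:\R^N\to\R$ is \emph{semiconcave with constant $K>0$} if $u(x)-\frac K2|x|^2$ is concave. By the elementary properties of concave functions, $u$ is then locally Lipschitz, and for every $y\in\R^N$
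\begin{align}
u(x+y)+u(x-y)-2u(x)&\leq K|y|^2&&\text{for all }x,\label{second}\\
u(x+y)-u(x)-\langle\nabla u(x),y\rangle&\leq\tfrac K2|y|^2&&\text{for a.e. }x.\label{tangent}
\end{align}
For the same reason, a real-valued infimum of functions that are semiconcave with constant $K$ is semiconcave with constant $K$. In particular, for $l,K>0$, the class
$$
\SC_{[l,K]}:=\big\{u\text{ semiconcave with constant }K\ \big|\ u(x)=0\text{ whenever }|x|_\infty\geq l\big\}\subset\W(\R^N)
$$
contains the minimum of any two of its elements.

\subsection{The Hopf-Lax formula}

Replacing $H$ by $H-H(0)$ turns $S_Tu_0$ into $S_Tu_0+T\cdot H(0)$ and affects none of the constants above. \emph{We therefore assume from now on that $H(0)=0$.} By {\bf (H1)-(H2)}, the Legendre transform $H^*(q):=\max_p\{\langle p,q\rangle-H(p)\}$ is of class $C^2$ and satisfies
\begin{equation}\label{legendre}
\nabla H^*=(\nabla H)^{-1},\qquad D^2H^*\leq\alpha^{-1}\,\mathbb I_N,\qquad H^*\geq H^*(0)=0.
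\end{equation}
For Lipschitz $u_0$, the viscosity solution of~\eqref{HJ} is given by
\begin{equation}\label{HL}
S_Tu_0(x)=\min_{y\in\R^N}\Big\{u_0(y)+T\,H^*\Big(\frac{x-y}T\Big)\Big\}.
\end{equation}
See \cite[Chapter~1 and Appendix~A.2]{CS} or \cite[Sections~3.3 and~10.3]{E} for these facts.

\section{Upper estimates}\label{sec:up}

\subsection{Two properties of the semigroup}

The next lemma is well known. We include its proof, since it contains all that we use about the equation.

\begin{lemma}\label{semigroup}
Let $\Lip[u_0]\leq m$.
\begin{itemize}
\item[(i)] $S_Tu_0$ is semiconcave with constant $1/(\alpha T)$.
\item[(ii)] If $u_0$ is constant on the closed ball with centre $x$ and radius $T\sup_{|p|\leq m}|\nabla H(p)|$, then $S_Tu_0(x)=u_0(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{legendre}, for each $y$ the expression minimized in~\eqref{HL} is semiconcave in $x$ with constant $1/(\alpha T)$. This gives (i).

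For (ii), let $y$ be a minimizer in~\eqref{HL}, and put $q=(x-y)/T$ and $p=\nabla H^*(q)$. Comparing $y$ with $y+sTp$, $s>0$, we get $H^*(q)-H^*(q-sp)\leq ms|p|$. Dividing by $s$ and letting $s\to0$ gives $|p|\leq m$. Since $x-y=T\,\nabla H(p)$, the point $y$ lies in the ball. Hence $S_Tu_0(x)=u_0(x)+TH^*(q)\geq u_0(x)$. The opposite inequality follows by choosing $y=x$ in~\eqref{HL}.
\end{proof}

Every $u_0\in\mathcal C_{[L,M]}$ vanishes where $|x|_\infty\geq L$. So, with $l$ as in~\eqref{l-def}, Lemma~\ref{semigroup} yields
\begin{equation}\label{inclusion}
S_T(\mathcal C_{[L,M]})\subset\SC_{[l,\,1/(\alpha T)]}.
\end{equation}

\subsection{The $\varepsilon$-entropy of semiconcave functions}

Fix $l,K>0$ and an integer $n\geq1$, and set
$$
h:=l/n,\qquad\Lambda:=h\Z^N,\qquad Q:=[-2l,2l[^N,\qquad V:=(4l)^N,\qquad d:=(4n)^N.
$$
Thus $Q$ has volume $V=d\,h^N$ and contains exactly $d$ points of each translate of $\Lambda$. Moreover, every $u\in\SC_{[l,K]}$ satisfies
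\begin{equation}\label{outside}
u(x+y)=0\qquad\text{if}\quad x\notin Q,\quad|y|_\infty\leq h.
\end{equation}

\begin{lemma}\label{quad}
For every $u\in\SC_{[l,K]}$,
$$
\bigg|\int_{\R^N}u\,dx-h^N\sum_{z\in\Lambda}u(z)\bigg|\leq\frac N4\,KVh^2.
$$
\end{lemma}

\begin{proof}
The function $F(x):=h^N\sum_{z\in\Lambda}u(x+z)$ is continuous and $\Lambda$-periodic, with mean value $\int u\,dx$. We must compare this mean value with $F(0)$, so it suffices to bound $\max F-\min F$.

Let $x$ be a minimum point of $F$. By periodicity, $F$ has a maximum point $x+y$ with $|y|_\infty\leq h/2$. Sum the inequality~\eqref{second} over the $d$ points of $(x+\Lambda)\cap Q$. At the other points of $x+\Lambda$ its left-hand side vanishes, by~\eqref{outside}. Since $F(x-y)\geq F(x)$, we obtain
$$
\max F-\min F\leq F(x+y)+F(x-y)-2F(x)\leq KV|y|^2\leq\frac N4\,KVh^2.\qedhere
$$
\end{proof}

\begin{lemma}\label{stab}
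Let $(N+1)h\leq2$. If $u,v\in\SC_{[l,K]}$ and $|u-v|\leq Kh^2$ on $\Lambda$, then
$$
\|u-v\|_{\W}\leq2(N+1)^2KVh.
$$
\end{lemma}

\begin{proof}
{\bf 1.} We have $|u-v|=u+v-2\min\{u,v\}$, and Lemma~\ref{quad} applies to each of the three functions $u$, $v$, $\min\{u,v\}$. Hence
\begin{equation}\label{L1}
\|u-v\|_{\Lone}\leq h^N\!\!\sum_{z\in\Lambda\cap Q}|u(z)-v(z)|+NKVh^2\leq(N+1)KVh^2.
\end{equation}

\noindent{\bf 2.} Fix $i$ and consider
$$
g_u(x):=\frac{u(x+he_i)-u(x)}h-\partial_iu(x).
$$
This function has integral zero. It vanishes outside $Q$ by~\eqref{outside}, and $g_u\leq Kh/2$ almost everywhere by~\eqref{tangent}. Therefore $\|g_u\|_{\Lone}=2\int_Q\max\{g_u,0\}\,dx\leq KVh$, and likewise for $g_v$. By~\eqref{L1},
$$
\|\partial_i(u-v)\|_{\Lone}\leq\|g_u\|_{\Lone}+\|g_v\|_{\Lone}+\frac2h\,\|u-v\|_{\Lone}\leq2(N+2)KVh.
$$
Sum over $i$ and add~\eqref{L1}, whose right-hand side is at most $2KVh$. As $2N(N+2)+2=2(N+1)^2$, the lemma follows.
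\end{proof}

\begin{proposition}\label{upper}
For all sufficiently small $\varepsilon>0$,
$$
\mathcal H_\varepsilon\big(\SC_{[l,K]}\ \big|\ \W(\R^N)\big)\leq3\Big(2(N+1)^2K\,(4l)^{N+1}\Big)^{\!N}\cdot\frac1{\varepsilon^N}.
$$
\end{proposition}

\begin{proof}
{\bf 1.} To $u\in\SC_{[l,K]}$ we attach two integer-valued functions on $\Lambda$:
$$
a_u(z):=\Big\lfloor\frac{u(z)}{Kh^2}\Big\rfloor,\qquad\quad b_u(z):=2+2a_u(z)-a_u(z+he_1)-a_u(z-he_1).
$$
From $s-1<\lfloor s\rfloor\leq s$ and~\eqref{second} we get $b_u>-1$, that is, $b_u\geq0$. By~\eqref{outside}, $b_u=2$ outside $Q$. The second differences of the finitely supported function $a_u$ add up to zero, so $\sum_{z\in\Lambda\cap Q}b_u(z)=2d$. Thus $b_u$ is specified by $d$ nonnegative integers with sum $2d$, and there are at most $\binom{3d-1}{d-1}\leq2^{3d}$ possibilities for it.

\smallskip
\noindent{\bf 2.} Suppose that $b_u=b_v$. Then $a_u-a_v$ is affine along each line of $\Lambda$ parallel to $e_1$. Having finite support, it is zero, and so $|u-v|\leq Kh^2$ on $\Lambda$.

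Now choose $n:=\lceil(N+1)^2KVl/\varepsilon\rceil$, so that $(N+1)^2KVh\leq\varepsilon$. For small $\varepsilon$ we also have $(N+1)h\leq2$ and $n\leq2(N+1)^2KVl/\varepsilon$. By Lemma~\ref{stab}, the level sets of the map $u\mapsto b_u$ form an $\varepsilon$-cover of $\SC_{[l,K]}$. The entropy is therefore at most $3d=3(4n)^N$, which gives the stated bound.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}-(i)}

Take $K=1/(\alpha T)$. The inclusion~\eqref{inclusion} and Proposition~\ref{upper} prove (i) with the constant $\gamma^+$ of~\eqref{gammas}. To compare it with $\Gamma^+$, put $R:=1+M+(K+1)l$. Then $Kl^{N+1}\leq R^{N+1}\leq R^{4N}$. Moreover $(N+1)^2\leq4^N$, and $\omega_N\geq(2/\sqrt N)^N$ because the unit ball contains a cube of side $2/\sqrt N$. Hence
$$
(\gamma^+)^{1/N}\leq24\cdot16^NR^{4N}\leq2^{9N}R^{4N}\leq\omega_N(4NR)^{4N}=(\Gamma^+)^{1/N}.\eqno\qed
$$

\section{Lower estimates}\label{sec:low}

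\subsection{Part 1: Plateaus that persist up to time $T$}

Given an integer $n\geq1$, we now set
$$
d:=n^N,\qquad r:=\frac L{4n},\qquad m:=\frac r{2\lambda T},\qquad\kappa:=\frac{(L/2)^{N+1}}{4\lambda T}.
$$
By {\bf (H2)}, $|\nabla H(p)|\leq2\lambda|p|$ for $p$ near $0$. So, for all large $n$,
\begin{equation}\label{slow}
m\leq M\qquad\text{and}\qquad T\sup_{|p|\leq m}|\nabla H(p)|\leq r.
\end{equation}
Divide $[-L,L]^N$ into $d$ cubes $Q_1,\dots,Q_d$ of side $8r$, with centres $z_1,\dots,z_d$. The function
$$
\varphi(x):=\min\big\{r,\ \max\{3r-|x|_\infty,\,0\}\big\}
$$
is $1$-Lipschitz. It equals $r$ for $|x|_\infty\leq2r$ and $0$ for $|x|_\infty\geq3r$. Define
$$
u_\theta(x):=m\sum_{j=1}^d\theta_j\,\varphi(x-z_j),\qquad\theta\in[-1,1]^d.
$$

\begin{lemma}\label{expand}
Assume~\eqref{slow}. For all $\theta,\eta\in[-1,1]^d$ one has $u_\theta\in\mathcal C_{[L,M]}$ and
$$
\|S_Tu_\theta-S_Tu_\eta\|_{\W}\geq\frac\kappa{nd}\,|\theta-\eta|_1.
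$$
\end{lemma}

\begin{proof}
The $j$-th summand of $u_\theta$ is $m$-Lipschitz and supported in the interior of $Q_j$. Hence $\Lip[u_\theta]\leq m$ and $u_\theta\in\mathcal C_{[L,M]}$.

Let $P_j:=\{x\ |\ |x-z_j|_\infty\leq r\}$. Within distance $r$ of $P_j$ we have $u_\theta=mr\theta_j$, and within distance $r$ of $\partial Q_j$ we have $u_\theta=0$. By~\eqref{slow} and Lemma~\ref{semigroup}-(ii), the Lipschitz function $w:=S_Tu_\theta-S_Tu_\eta$ therefore satisfies
$$
w=mr(\theta_j-\eta_j)\quad\text{on }P_j,\qquad\qquad w=0\quad\text{on }\partial Q_j.
$$
On any line parallel to $e_1$ that meets $P_j$, the variation of $w$ inside $Q_j$ is thus at least $2mr|\theta_j-\eta_j|$. These lines have a cross-section of measure $(2r)^{N-1}$. Integrating over them and summing over $j$, we find
$$
\|\partial_1w\|_{\Lone}\geq m(2r)^N|\theta-\eta|_1=\frac\kappa{nd}\,|\theta-\eta|_1.\qedhere
$$
\end{proof}

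\subsection{Part 2: A comparison of volumes}

\begin{proposition}\label{lower}
For all sufficiently small $\varepsilon>0$,
$$
\mathcal H_\varepsilon\big(S_T(\mathcal C_{[L,M]})\ \big|\ \W(\R^N)\big)\geq\Big(\frac\kappa{24}\Big)^{\!N}\cdot\frac1{\varepsilon^N}.
$$
\end{proposition}

\begin{proof}
Choose $n:=\lfloor\kappa/(12\varepsilon)\rfloor$. For small $\varepsilon$, condition~\eqref{slow} holds and $n\geq\kappa/(24\varepsilon)$.

Take any $\varepsilon$-cover of $S_T(\mathcal C_{[L,M]})$. The preimages of its members under $\theta\mapsto S_Tu_\theta$ cover $[-1,1]^d$. By Lemma~\ref{expand}, each of them has $\ell^1$-diameter at most $2\varepsilon nd/\kappa\leq d/6$. It is thus contained in a closed $\ell^1$-ball of radius $d/6$, whose volume is
$$
\frac{(d/3)^d}{d!}\leq\Big(\frac e3\Big)^{\!d}<1.
$$
Since $[-1,1]^d$ has volume $2^d$, the cover has at least $2^d$ members. The entropy is therefore at least $d=n^N$.
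\end{proof}

\subsection{End of the proof of Theorem~\ref{main}-(ii)}

Proposition~\ref{lower} is (ii) with the constant $(\kappa/24)^N=\gamma^-$. Since $\omega_N\leq2^N$ and $8\ln2>1$,
$$
(\Gamma^-)^{1/N}\leq\frac{2^N(L/4)^{N+1}}{192\,(N+1)\,\lambda T}\leq\frac{(L/2)^{N+1}}{96\,\lambda T}=(\gamma^-)^{1/N}.\eqno\qed
$$

\end{document}
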